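\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal{A}}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{corl}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title[Schurity of $E_4\times C_{p^k}$ and $E_4\times C_{pq}$]{A short proof that $E_4\times C_{p^k}$ and $E_4\times C_{pq}$\\ are Schur groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a \emph{Schur} group if all Schur rings over it come from permutation groups. In 2026, Ryabov finished the classification of abelian Schur groups. Its longest step is the theorem that $E_4\times C_{p^k}$ and $E_4\times C_{pq}$ are Schur groups for all odd primes $p$ and $q$. We give a short proof of this theorem. Besides elementary properties of Schur rings, it uses only Schur's two multiplier theorems and duality. In particular, it needs no structure theory of Schur rings over cyclic groups and no earlier schurity result.
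\end{abstract}

\maketitle

\section{Introduction}

Suppose that a permutation group on a finite group $G$ contains all right translations. Schur~\cite{Schur} observed that the sums over the orbits of the stabilizer of the identity span a subring of $\mathbb{Z}G$. The axioms of an \emph{$S$-ring} (a \emph{Schur ring}) are modelled on this example, and the $S$-rings which arise in this way are called \emph{schurian}. Wielandt~\cite{Wi} found $S$-rings which do not. P\"oschel~\cite{Po} called $G$ a \emph{Schur} group if all $S$-rings over $G$ are schurian, and asked which groups have this property.

The answer is now known for abelian groups. Cyclic $p$-groups of odd order were treated in~\cite{Po}. Evdokimov, Kov\'acs, and Ponomarenko determined the cyclic Schur groups~\cite{EKP1}, building on the description of $S$-rings over cyclic groups by Leung and Man~\cite{LM1,LM2}. In~\cite{EKP2}, they settled the elementary abelian case, confined all other abelian Schur groups to nine families, and showed that $E_4\times C_p$ is Schur. Here $C_n$ is the cyclic group of order $n$ and $E_4=C_2\times C_2$. The last open families were decided by Ryabov~\cite{Ry1,Ry2}. The main theorem of~\cite{Ry1} is the following.

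\begin{theo}[{\cite[Theorem~1.2]{Ry1}}]\label{main1}
Let $p$ and $q$ be odd primes and $k\geq 1$. Then $E_4\times C_{p^k}$ and $E_4\times C_{pq}$ are Schur groups.
\end{theo}

The proof in~\cite{Ry1} is the only one we know of. It first obtains a detailed description of the $S$-rings over these groups and then examines their automorphism groups. Among its tools are the Leung--Man theorem, the theory of normal $S$-rings over cyclic groups, the classification of cyclic Schur groups, and the schurity of $E_4\times C_p$. We give a much shorter proof which uses none of these. All that we quote is collected in Section~2. The same argument gives the decomposition theorem of~\cite{Ry1}.

\begin{theo}[{\cite[Theorem~1.3]{Ry1}}]\label{main2}
An $S$-ring of rank greater than~$2$ over a group from Theorem~\ref{main1} is cyclotomic, a nontrivial tensor product, or a nontrivial generalized wreath product.
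\end{theo}

The nonschurity results of~\cite{Ry1} are independent of these two theorems, and we do not discuss them.

The obstacle to proving Theorem~\ref{main1} by induction is that a generalized wreath product of schurian $S$-rings need not be schurian: the groups chosen for the two factors have to agree on their common section. We strengthen the induction hypothesis by allowing only \emph{tame} automorphisms, which are affine on sections of prime order and even on primitive sections of order~$4$. On almost all sections that we meet, a tame automorphism is determined by the image of one point, and then the two groups agree automatically. The sections themselves are supplied by one lemma on abelian groups with a cyclic Sylow subgroup and by its dual (Lemmas~\ref{exposed} and~\ref{dualexposed}).

Several ideas come from earlier work. The gluing construction in Lemma~\ref{glue} is that of Evdokimov and Ponomarenko~\cite[Section~5]{EP1}. Groups acting affinely on sections of prime order are used for cyclic groups in~\cite[Theorem~8.1]{EP1} and~\cite[Section~3]{EKP1}, and the alternating group of degree~$4$ is used in~\cite[Section~8]{Ry1}. The iteration of the second multiplier theorem, the appeal to duality, and the subdirect product in Proposition~\ref{dense} have counterparts in~\cite[Section~7]{Ry1}; see also~\cite[Section~3]{Ry2}. Pairs of crossing wreath decompositions, like those in Corollary~\ref{criterion}(2), occur for $C_{4p^k}$ and $C_{4pq}$ in~\cite{EKP1}.

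Section~2 recalls the background. Tame automorphisms are introduced in Section~3. Section~4 deals with groups having a cyclic Sylow subgroup, and Section~5 gives a sufficient condition for an $S$-ring to be cyclotomic. Theorems~\ref{main1} and~\ref{main2} are proved in Section~6.

\medskip

\noindent{\bf Notation.}

\smallskip

\noindent From now on, the group underlying an $S$-ring is finite, abelian, and written additively.

\smallskip

\noindent For $X\subseteq G$, we put $X^\#=X\setminus\{0\}$ and $\rad(X)=\{g\in G:\ X+g=X\}$. The formal sum of the elements of $X$ in the group ring $\mathbb{Z}G$ is $\underline{X}$.

\smallskip

\noindent Permutations act on the left, and $Kx$ is the orbit of $x$ under a group $K$.

\smallskip

\noindent If $G=E\oplus D$, then automorphisms of $D$ are extended to $G$ by the identity on $E$.

\section{$S$-rings}

The material of this section is standard; see~\cite[Chapter~IV]{Wi} and~\cite[Sections~2 and~3]{EKP2}.

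\subsection{Definitions and basic facts}

An \emph{$S$-ring} over $G$ is a subring $\A$ of $\mathbb{Z}G$ spanned by the elements $\underline{X}$, where $X$ runs over a partition of $G$ which has the class $\{0\}$ and is preserved by $X\mapsto -X$. The classes are the \emph{basic sets}, and their number is the \emph{rank}. We write $[x]$ for the basic set containing $x$. Unions of basic sets are \emph{$\A$-sets}. An \emph{$\A$-subgroup} is a subgroup which is an $\A$-set, and an \emph{$\A$-section} is a quotient $U/L$ of two $\A$-subgroups. It is \emph{primitive} if $U\neq L$ and no $\A$-subgroup lies strictly between $L$ and $U$.

\begin{lemm}\label{basic}
Let $\A$ be an $S$-ring over $G$ and $L$ an $\A$-subgroup.
\begin{enumerate}
\tm{1} If $X$ and $Y$ are $\A$-sets, then so are $X\pm Y$, $\langle X\rangle$, and $\rad(X)$.
\tm{2} If $X$ is a basic set, then $|X\cap(x+L)|$ is the same for all $x\in X$. In particular, $x+L\subseteq[x]$ implies $L\leq\rad([x])$.
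\tm{3} If $S=U/L$ is an $\A$-section, then the images in $S$ of the basic sets contained in $U$ are the basic sets of an $S$-ring $\A_S$ over $S$.
\end{enumerate}
\end{lemm}

By~(1), we have $[a+x]=a+[x]$ whenever $[a]=\{a\}$. By~(3), for any $\A$-subgroups $V$ and $L$, the natural isomorphism
\begin{equation}\label{natural}
V/(V\cap L)\longrightarrow (V+L)/L
\end{equation}
takes basic sets to basic sets. In particular, if $G=G_1\oplus G_2$ for $\A$-subgroups $G_1$ and $G_2$, then both projections of a basic set are basic sets. If every basic set is the sum of its projections, then $\A$ is the \emph{tensor product} $\A_{G_1}\otimes\A_{G_2}$. This product is \emph{nontrivial} if $G_1,G_2\neq0$.

Let $S=U/L$ be an $\A$-section. We call $\A$ the \emph{$S$-wreath product}, or a \emph{generalized wreath product}, if $x+L\subseteq[x]$ for all $x\in G\setminus U$. This product is \emph{nontrivial} if $L\neq0$ and $U\neq G$.

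The orbits of a group $K\leq\aut(G)$ are the basic sets of the \emph{cyclotomic} $S$-ring $\cyc(K,G)$. If $H\leq E_4$, then $|H^\#|\leq3$ and every permutation of $H^\#$ comes from $\aut(H)$. So every $S$-ring over $H$ has the form
\begin{equation}\label{e4}
\cyc(C,H),\qquad C\leq\aut(H),\quad |C|\leq3,
\end{equation}
where $C$ is regular on one basic set and fixes all elements outside it.

\subsection{Multiplier theorems and duality}

\begin{lemm}[{\cite[Theorem~23.9]{Wi}}]\label{mult}
Let $X$ be a basic set of an $S$-ring $\A$ over $G$.
\begin{enumerate}
\tm{1} If $m$ is an integer coprime to $|G|$, then $mX=\{mx:\ x\in X\}$ is a basic set.
\tm{2} If $p$ is a prime divisor of $|G|$ and $P=\{g\in G:\ pg=0\}$, then
$$\{px:\ x\in X,\ |X\cap(x+P)|\not\equiv0\pmod p\}$$
is an $\A$-set.
\end{enumerate}
\end{lemm}

We use~(1) as follows. Let $G=E\oplus D$, where $D$ is cyclic of order coprime to $|E|$. Every $m\in\aut(D)$ acts on $G$ as multiplication by an integer. So $m$ permutes the basic sets, and $mX=X$ as soon as $mX$ meets $X$.

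Let $\widehat G$ be the group of complex characters of $G$. For $L\leq G$, let $L^\bot$ be the group of characters which are trivial on $L$. For the next lemma, see~\cite[Section~II.6]{BI} and~\cite{EP2}.

\begin{lemm}\label{dual}
Let $\A$ be an $S$-ring over $G$. Call two characters equivalent if they have the same sum over each basic set. The equivalence classes are the basic sets of an $S$-ring $\widehat\A$ over $\widehat G$. The $\widehat\A$-subgroups are exactly the groups $L^\bot$, where $L$ is an $\A$-subgroup.
\end{lemm}

\subsection{Automorphisms and schurity}

Let $\aut(\A)_0$ be the group of all $f\in\sym(G)$ such that $f(0)=0$ and
$$f(x)-f(y)\in[x-y]\qquad\text{for all }x,y\in G.$$
The $S$-ring $\A$ is schurian if and only if this group is transitive on every basic set. Each $f\in\aut(\A)_0$ preserves the basic sets and permutes the cosets of every $\A$-subgroup. So it induces a permutation $f^S\in\aut(\A_S)_0$ of every $\A$-section $S$, and the induced permutations commute with the isomorphisms~\eqref{natural}. A group automorphism of $G$ which preserves every basic set lies in $\aut(\A)_0$.

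\section{Tame $S$-rings and generalized wreath products}

\subsection{Tame automorphisms}

For $f\in\aut(\A)_0$ and $x\in G$, define $f_x\in\aut(\A)_0$ by
$$f_x(y)=f(x+y)-f(x).$$
We call $f$ \emph{tame} if, for every $x\in G$ and every primitive $\A$-section $T$, the permutation $(f_x)^T$ is
\begin{itemize}
\item a group automorphism of $T$ whenever $|T|$ is prime;
\item even whenever $|T|=4$.
\end{itemize}
Since $(fg)_x=f_{g(x)}g_x$, the tame automorphisms form a group $\Gamma(\A)$. If $f$ is tame, then so is $f_x$, because $(f_x)_y=f_{x+y}$. Clearly, $\Gamma(\A)^S\leq\Gamma(\A_S)$ for every $\A$-section $S$.

We call $\A$ \emph{tame} if $\Gamma(\A)$ is transitive on every basic set. A tame $S$-ring is schurian.

\begin{lemm}\label{test}
Let $L$ be an $\A$-subgroup and $f\in\aut(\A)_0$. If $f^{G/L}$ and all $(f_x)^L$, $x\in G$, are tame, then $f$ is tame.
\end{lemm}

\begin{proof}
Let $V/W$ be a primitive $\A$-section. Then $W+(V\cap L)$ equals $V$ or $W$. Accordingly, an isomorphism of the form~\eqref{natural} identifies $V/W$ with the section $(V\cap L)/(W\cap L)$ of $L$ or with the section $(V+L)/(W+L)$ of $G/L$. This isomorphism respects basic sets and commutes with every $f_x$.
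\end{proof}

\begin{lemm}\label{shift}
Let $L$ be an $\A$-subgroup and $V\geq L$ any subgroup such that $y+L\subseteq[y]$ for all $y\in G\setminus V$. If $\varepsilon\colon G\to L$ is constant on $V$-cosets and $\varepsilon(0)=0$, then the map $f(y)=y+\varepsilon(y)$ belongs to $\Gamma(\A)$.
\end{lemm}

\begin{proof}
The map $f$ translates every $V$-coset within itself. The difference $f(y)-f(z)$ equals $y-z$ if $y-z\in V$, and otherwise lies in $y-z+L\subseteq[y-z]$. So $f\in\aut(\A)_0$. Both $f^{G/L}$ and all $(f_x)^L$ are identity maps, and Lemma~\ref{test} applies.
\end{proof}

\subsection{Rigid $S$-rings}

We call $\A$ \emph{rigid} if some element of $G$ has trivial stabilizer in $\Gamma(\A)$. An $\A$-section $S$ is \emph{rigid} if $\A_S$ is.

\begin{lemm}\label{rigid}
An $S$-ring $\A$ over $G$ is rigid in each of the following cases:
\begin{enumerate}
\tm{1} $|G|$ is prime or $G\leq E_4$;
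\tm{2} $G=G_1\oplus G_2$ for rigid $\A$-subgroups $G_1$ and $G_2$;
\tm{3} $G$ is a cyclic $p$-group and $\A=\cyc(K,G)$, where $p\nmid|K|$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $|G|$ is prime, then $\Gamma(\A)\leq\aut(G)$. If $G\leq E_4$, then $\Gamma(\A)$ is the group $C$ from~\eqref{e4}.

(2) Each $f\in\Gamma(\A)$ preserves $G_1$ and $G_2$ and permutes their cosets. So $f(y_1+y_2)=f(y_1)+f(y_2)$ for $y_i\in G_i$. If $s_i$ has trivial stabilizer in $\Gamma(\A_{G_i})$, then $s_1+s_2$ has trivial stabilizer in $\Gamma(\A)$.

(3) We may assume that $G\neq0$. The kernel of $\aut(G)\to\aut(G/pG)$ is a $p$-group, so $[u]\cap(u+pG)=\{u\}$ for every generator $u$ of $G$. Let $f\in\Gamma(\A)$ fix a generator $d$. Being tame, $f$ is trivial on $G/pG$. Given $y\in G$, choose $z\in\{0,d\}$ such that $u=y-z$ is a generator. Then $f(y)-z\in[u]\cap(u+pG)$, and hence $f(y)=y$.
\end{proof}

\subsection{Gluing}

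\begin{lemm}\label{glue}
Let $\A$ be the $S$-wreath product, where $S=U/L$, and let $\A_{G/L}$ be tame. Suppose that a group $\Sigma\leq\Gamma(\A_U)$ is transitive on every basic set of $\A_U$ and that $\Sigma^S=\Gamma(\A_{G/L})^S$. Then $\A$ is tame.
\end{lemm}

\begin{proof}
Write $\bar x=x+L$. Take $g\in\Gamma(\A_{G/L})$ and a transversal $R$ of $U$ in $G$ with $0\in R$. For each $t\in R$, choose an element $f(t)$ of the coset $g(\bar t)$, with $f(0)=0$. Choose also $\sigma\in\Sigma$, depending on $t$, such that $\sigma^S=(g_{\bar t})^S$, and put
$$f(t+u)=f(t)+\sigma(u),\qquad u\in U.$$
Then $f$ is a permutation of $G$ which induces $g$ on $G/L$. If $y-z\in U$, then $f(y)-f(z)\in[y-z]$ because $\Sigma\leq\aut(\A_U)_0$. Otherwise, $f(y)-f(z)\in[y-z]+L=[y-z]$. So $f\in\aut(\A)_0$. Since $(f_{t+u})^U=\sigma_u$, Lemma~\ref{test} shows that $f$ is tame.

Let $y\in[x]$. We make the choices so that $f(x)=y$. If $x\in U$, then we first choose $\sigma\in\Sigma$ with $\sigma(x)=y$, then choose $g$ with $g^S=\sigma^S$, and use this $\sigma$ for $t=0$. If $x\notin U$, then we choose $g$ with $g(\bar x)=\bar y$, include $x$ in $R$, and put $f(x)=y$.
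\end{proof}

\begin{corl}\label{criterion}
Let $\A$ be the $S$-wreath product, where $S=U/L$, and let $\A_U$ and $\A_{G/L}$ be tame. Then $\A$ is tame in each of the following cases:
\begin{enumerate}
\tm{1} $S$ is rigid;
\tm{2} there are $\A$-subgroups $A$ and $W$ and a subgroup $V\leq G$ such that
$$|A|=2,\qquad L\leq W,\qquad V\cap U=A\oplus W,$$
the section $U/(A+L)$ is rigid, and $y+A\subseteq[y]$ for all $y\in G\setminus V$.
\end{enumerate}
\end{corl}

\begin{proof}
It suffices to find $s\in S$ whose stabilizer in $\Gamma(\A_S)$ is contained in $\Gamma(\A)^S$. Indeed, the subgroups $\Gamma(\A_U)^S$ and $\Gamma(\A_{G/L})^S$ of $\Gamma(\A_S)$ then contain this stabilizer and are transitive on $[s]$. So both equal $\Gamma(\A_S)$, and Lemma~\ref{glue} applies with $\Sigma=\Gamma(\A_U)$. This proves~(1).

In case~(2), choose $s$ whose image in $U/(A+L)$ has trivial stabilizer in $\Gamma(\A_{U/(A+L)})$. Let $g\in\Gamma(\A_S)$ fix $s$. Then $g$ is trivial on $U/(A+L)$, so
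$$g(y+L)=y+\varepsilon(y)+L,\qquad y\in U,$$
for a unique function $\varepsilon\colon U\to A$. This function is constant on $A$-cosets, because $g$ is bijective and $|A|=2$. It is constant on $W$-cosets, because $g$ permutes the cosets of $W/L$ and $A\cap W=0$. Since $V\cap U=A+W$, it extends to a function $G\to A$ which is constant on $V$-cosets. Now $g\in\Gamma(\A)^S$ by Lemma~\ref{shift}.
\end{proof}

\section{$S$-rings over $E\times C_{p^k}$}

In this section, $p$ is an odd prime and $\A$ is an $S$-ring over $G=E\oplus D$, where $D$ is cyclic of order $p^k>1$ and $E$ is any abelian group of order coprime to $p$. Let $D_i$ be the subgroup of $D$ of order $p^i$, and let $P=D_1$. For $V\leq G$, let $\widetilde V$ be the least $\A$-subgroup containing $V$. Let
\begin{equation}\label{NM}
N\ \text{be the largest $\A$-subgroup contained in $E$},\qquad M=N\cap\widetilde P.
\end{equation}
By Lemma~\ref{basic}(1), every $\A$-set contained in $E$ is contained in $N$.

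The \emph{level} of $x\in G$ is the least $j$ such that $x\in E+D_j$. We call $x$ \emph{exposed} if $x+P\nsubseteq[x]$.

\begin{lemm}\label{exposed}
Let $x$ be an exposed element of level $j$.
\begin{enumerate}
\tm{1} If $j\geq2$, then $[x]\cap(x+D_{j-1})=\{x\}$, and $[x]$ has no element of level less than $j$.
\tm{2} We have $x\in N+D_j$, and $N+D_i$ is an $\A$-subgroup for every $i<j$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For $1\leq i\leq k$, let $\Pi_i\leq\aut(D)$ consist of the multiplications by integers congruent to $1$ modulo $p^i$. As $p$ is odd, $\Pi_1$ is cyclic and the $\Pi_i$ are all its subgroups. We have $\Pi_1x=x+D_{j-1}$ and $\Pi_{j-1}x=x+P$. So $\Pi_{j-1}$ does not stabilize $[x]$. Hence the stabilizer of $[x]$ in $\Pi_1$ lies in $\Pi_j$, which fixes $x$. The first claim now follows from Lemma~\ref{mult}(1). So does the second, because $\Pi_{j-1}$ fixes all elements of level less than $j$.

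(2) We use induction on $j$. Let $Y$ be the set of exposed elements of $[x]$. By Lemma~\ref{mult}(2), $pY$ is an $\A$-set. Note that multiplication by $p$ permutes both $E$ and $N$.

If $j\leq1$, then by~(1) all elements of $Y$ have level at most~$1$. So $pY\subseteq E$, whence $pY\subseteq N$ and $x\in N+D_j$.

Let $j\geq2$. By~(1), every $y\in Y$ has level $j$. We claim that $py+P\nsubseteq pY$. If $j=2$, this holds because $py+P$ contains an element of level~$0$. If $j>2$ and $py'\in py+P$ with $y'\in Y$, then $y'\in y+D_2$, so $y'=y$ by~(1). This proves the claim. Since $[py]\subseteq pY$, the set $pY$ consists of exposed elements of level $j-1$. By induction, $pY\subseteq N+D_{j-1}$, and $N+D_i$ is an $\A$-subgroup for $i<j-1$. Therefore $x\in N+D_j$, and $N+D_{j-1}=\langle N,pY\rangle$ is an $\A$-subgroup.
\end{proof}

\begin{lemm}\label{dualexposed}
Let $1\leq i\leq k$, and let $A$ be an $\A$-subgroup contained in $E\cap\widetilde{D_i}$. Then $x+A\subseteq[x]$ for every $x$ of level at least $i$.
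\end{lemm}

\begin{proof}
Suppose not, and take a counterexample $x$ of the greatest level $l$. By Lemma~\ref{basic}(2), all elements of $X=[x]$ have level at most $l$. So the $\A$-subgroup $\langle X\rangle$ has Sylow $p$-subgroup $D_l$, and it contains $\widetilde{D_i}\geq A$. Replacing $G$ by $\langle X\rangle$, we may assume that $x=h+d$, where $h\in E$ and $d$ generates $D$.

Write $\widehat G=\widehat E\times\widehat D$, where $\widehat E=D^\bot$. By Lemma~\ref{dual}, the largest $\widehat\A$-subgroup in $\widehat E$ is $\widetilde D^{\bot}$, and it lies in $A^\bot$. Let $\lambda\in\widehat E\setminus A^\bot$, and let $\psi_0\in\widehat D$ have order $p$. By Lemma~\ref{exposed}(2) for $\widehat\A$, no character $\lambda\psi$ with $\psi\in\widehat D$ is exposed. So $\lambda\psi$ and $\lambda\psi\psi_0$ have the same sum over $X$. This means that
$$\sum_{z\in D}F(z)\bigl(1-\psi_0(z)\bigr)\psi(z)=0\quad\text{for all }\psi\in\widehat D,\qquad\text{where}\quad F(z)=\sum_{e\in E\cap(X-z)}\lambda(e).$$
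Hence $F(z)(1-\psi_0(z))=0$ for all $z$. As $\psi_0(d)\neq1$, we get $F(d)=0$. Thus the Fourier transform of the indicator function of $E\cap(X-d)$ vanishes outside $A^\bot$, and so this set is a union of $A$-cosets. It contains $h$. Therefore $x+A\subseteq X$, a contradiction.
\end{proof}

For $k=1$, the next two statements are close to~\cite[Lemma~6.2]{EKP2} and to the results collected in~\cite[Section~5]{Ry1}. The case $\widetilde P=G$ of Lemma~\ref{composite} goes back to Wielandt~\cite[Theorem~25.4]{Wi}.

\begin{corl}\label{wreath}
With the above notation:
\begin{enumerate}
\tm{1} $\A$ is the $N/M$-wreath product;
\tm{2} if all exposed elements have level at most~$1$, in particular if $k=1$, then $\A$ is the $(N+\widetilde P)/\widetilde P$-wreath product.
\end{enumerate}
\end{corl}

\begin{proof}
A basic set outside $N$ contains an element of positive level. So~(1) follows from Lemma~\ref{dualexposed} with $i=1$ and Lemma~\ref{basic}(2). In~(2), a basic set outside $N+\widetilde P$ has no exposed element by Lemma~\ref{exposed}(2). So its radical is an $\A$-subgroup containing $P$.
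\end{proof}

\begin{lemm}\label{composite}
Suppose that $M=0$ and $L=\widetilde P\neq P$. Put $U=N\oplus L$. Then $\A$ is the $U/L$-wreath product, $\A_U=\A_N\otimes\A_L$, and $\A_L$ has rank~$2$. If $\A_{G/L}$ is tame, then so is $\A$.
\end{lemm}

\begin{proof}
Since $(N+P)\cap L=P$ is not an $\A$-subgroup, neither is $N+P$. By Lemma~\ref{exposed}(2), all exposed elements lie in $N+P$. So $\A$ is the $U/L$-wreath product by Corollary~\ref{wreath}(2). Moreover, every basic set inside $L$ meets $P$. Indeed, otherwise its radical would contain $P$, and hence $L$, which is impossible for a nonempty subset of $L^\#$.

Let $X\subseteq U\setminus N$ be a basic set and $Z\subseteq L^\#$ its projection to $L$. As $P$ is not an $\A$-subgroup, $Z\nsubseteq P$. So $Z$ contains a whole $P$-coset other than $P$. By Lemma~\ref{basic}(2) for $N$,
$$\frac{|X\cap(N+P)|}{|X|}=\frac{|Z\cap P|}{|Z|}<\frac12.$$
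Thus more than half of the elements of $X$ are not exposed, and
$$|X\cap(X+u)|>|X|/2$$
for all $u\in P$. The left-hand side is the coefficient of $u$ in $\underline X\cdot\underline{-X}$, so it depends only on $[u]$. Hence the inequality holds for all $u\in L$. The sum of the left-hand sides over $u\in L$ is $|X|\,|X\cap(x+L)|$ for any $x\in X$. So $X$ contains more than half of each $L$-coset that it meets. As $X$ was arbitrary, each set $h+L^\#$, $h\in N$, lies in a single basic set. Therefore the basic sets of $\A_U$ are the sets $Y$ and $Y+L^\#$, where $Y$ is a basic set of $\A_N$.

Finally, let $\A_{G/L}$ be tame. Identify $S=U/L$ with $N$, and let $\Sigma=\Gamma(\A_{G/L})^S\times\sym(L^\#)$ act on $N\oplus L$ coordinatewise. Then $\Sigma\leq\aut(\A_U)_0$, and the orbits of $\Sigma$ are the basic sets of $\A_U$. The only primitive section of $L$ is $L$ itself, and its order is neither a prime nor~$4$. So $\Sigma\leq\Gamma(\A_U)$ by Lemma~\ref{test}, and $\A$ is tame by Lemma~\ref{glue}.
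\end{proof}

\section{Cyclotomic $S$-rings over $E_4\times C_n$}

\begin{prop}\label{dense}
Let $\A$ be an $S$-ring over $G=H\oplus D$, where $H\leq E_4$ and $D$ is cyclic of odd order. Suppose that $H$ and all subgroups of $D$ are $\A$-subgroups, and that one of the following holds:
\begin{enumerate}
\tm{1} $|D|$ is squarefree;
\tm{2} $|D|=p^k$ for a prime $p$ and $k\geq2$, and there is an exposed element of level $k$.
\end{enumerate}
Then $\A$ is tame and $\A=\cyc(K,G)$ for some $K\leq\aut(G)$. In case~$(2)$, we may take $K$ with $p^2\nmid|K|$, and with $p\nmid|K|$ if $H=0$.
\end{prop}

\begin{proof}
Write $\A_H=\cyc(C,H)$ as in~\eqref{e4}. We shall find $K$ inside the abelian group $C\times\aut(D)$. Then $K\leq\Gamma(\A)$, because a primitive section of order~$4$ is identified with $H$ by~\eqref{natural} and so exists only if $|C|=3$. Hence $\A$ will be tame.

Choose $h\in H$ in a regular orbit of $C$ and a generator $d$ of $D$. The set $[d]$ consists of generators of $D$. So $[d]=K_1d$ by Lemma~\ref{mult}(1), where $K_1$ is the stabilizer of $[d]$ in $\aut(D)$. The basic set $X=[h+d]$ has projections $Ch$ and $K_1d$. Let $K_0$ be the stabilizer of $X$ in $K_1$. By Lemma~\ref{mult}(1), for every $c\in C$ the set
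$$\varphi(c)=\{m\in K_1:\ ch+md\in X\}$$
is a coset of $K_0$. The map $\varphi\colon C\to K_1/K_0$ is onto and preserves the identity. Its fibers have equal sizes by Lemma~\ref{basic}(2) for $H$. Since $|C|\leq3$, it is constant or bijective, and in both cases it is a homomorphism. So
$$K=\{(c,m):\ c\in C,\ m\in\varphi(c)\}$$
is a group of order $|C||K_0|$ which projects onto $C$ and $K_1$, and $X=K(h+d)$. We have to prove that
\begin{equation}\label{orbit}
[y]=Ky
\end{equation}
for all $y\in G$.

First let $y=h'+d'$, where $h'\in H$ and $d'$ generates $D$. If $h'\in Ch$, then $y\in mX$ for some $m\in\aut(D)$, and $[y]=mX=Ky$. Otherwise, $C$ fixes $h'$, and $[y]=h'+[d']=h'+K_1d'=Ky$. So~\eqref{orbit} holds for all such $y$.

In case~(1), every element of $G$ is the image of such a $y$ under the projection onto $H\oplus D'$ along $D''$, for some decomposition $D=D'\oplus D''$. This projection commutes with $K$ and takes basic sets to basic sets. So we are done.

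In case~(2), we have proved~\eqref{orbit} outside $pG=H+pD$. Let $x$ be exposed of level $k$. Its orbit under the subgroup of order $p$ of $\aut(D)$ is $x+P\nsubseteq[x]=Kx$. So $p\nmid|K_0|$, which gives the claims about $|K|$. We use the following observation.

\smallskip

\noindent{\bf Claim.} \emph{Let $V\in\{pG,pD\}$. Suppose that, for some $z\notin pG$, the elements of $Kz$ lie in distinct $V$-cosets. Then~\eqref{orbit} holds for all $y\in V$.}

\smallskip

Indeed, $[z]=Kz$ and $[y+z]=K(y+z)$. Consider the equation
$$y'+\kappa'z=\kappa(y+z),\qquad y'\in[y],\quad\kappa,\kappa'\in K.$$
Every $y'\in[y]$ occurs in a solution, since $[y]\subseteq[y+z]-[z]$. Every $\kappa\in K$ occurs in a solution, since $[y+z]\subseteq[y]+[z]$. In any solution, $\kappa'z\equiv\kappa z$ modulo $V$, so $\kappa'z=\kappa z$ and $y'=\kappa y$. This proves the claim.

An automorphism of $D$ which is trivial on $D/pD$ has $p$-power order. So if $p\nmid|K|$, then the claim applies to $V=pG$ and $z=d$, and we are done. Otherwise, $p=|C|=3$. An element of $K$ which fixes $h+d$ modulo $pD$ is a $p$-element of $K_0$, and hence is trivial. So the claim applies to $V=pD$ and $z=h+d$, and~\eqref{orbit} holds for $y\in pD$. For such $y$ we have $|Ky|\leq2$, since $9\nmid|K|$ and the automorphisms of $D$ of order~$3$ fix $pD$ pointwise. If $h'\in H^\#$, then both $[h'+y]$ and $K(h'+y)$ project onto $H^\#$ and onto $Ky$, each projection having fibers of equal size. So their sizes are divisible by $3$ and by $|Ky|$, and both sets equal $H^\#+Ky$.
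\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}

Both theorems are contained in the following one. The case $p=q$ of Theorem~\ref{main1} is the case $|D|=p^2$.

\begin{theo}\label{tame}
Let $G=H\oplus D$, where $H\leq E_4$ and $D$ is cyclic of order $p^k$ or $pq$, for distinct odd primes $p,q$ and $k\geq0$. Then every $S$-ring $\A$ over $G$ is tame. Moreover, $\A$ has rank~$2$, or is cyclotomic, or is a nontrivial tensor or generalized wreath product.
\end{theo}

We use induction on $|G|$. If $D=0$, then the theorem follows from~\eqref{e4}. Let $D\neq0$. Every section of $G$ is again a group of the stated form. So $\A_S$ is tame for every $\A$-section $S$ with $|S|<|G|$.

Each case below ends with Lemma~\ref{composite}, with Proposition~\ref{dense}, or with a nontrivial generalized wreath product. So the second assertion needs no separate proof. By Corollary~\ref{criterion}(1), we are done whenever $\A$ is a nontrivial $S$-wreath product with $S$ rigid.

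\subsection{The case $|D|=p^k$}

We use the notation of Section~4 with $E=H$. If $M\neq0$, then $\A$ is the nontrivial $N/M$-wreath product by Corollary~\ref{wreath}(1), and $N/M$ is rigid by Lemma~\ref{rigid}(1). If $M=0$ and $\widetilde P\neq P$, then Lemma~\ref{composite} applies. So we may assume that $P$ is an $\A$-subgroup.

Choose an exposed element $x$ of the greatest level $j$, and put $X=[x]$ and $U=N+D_j$. The elements of $P$ are exposed, so $j\geq1$. All exposed elements lie in $U$ by Lemma~\ref{exposed}(2), and all elements of $X$ are exposed by Lemma~\ref{basic}(2). Hence $U=\langle N,X\rangle$ is an $\A$-subgroup and $\A$ is the $U/P$-wreath product. By Lemma~\ref{exposed}(2), $N+D_i$ is an $\A$-subgroup for every $i\leq j$.

\medskip

\noindent{\bf Case 1: $D_1,\ldots,D_j$ are all $\A$-subgroups.} By Proposition~\ref{dense}, $\A_U=\cyc(K,U)$ is tame. So we may assume that $U\neq G$. If $j\geq2$, then $p^2\nmid|K|$, and the automorphisms of $D_j$ of order $p$ are trivial on $D_j/P$. So, for every $j\geq1$, the group induced by $K$ on $D_j/P$ has order coprime to $p$. Thus $U/P\cong N\oplus D_j/P$ is rigid by Lemma~\ref{rigid}, and we are done.

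\medskip

\noindent{\bf Case 2: for some $i$ with $1\leq i<j$, the group $D_i$ is an $\A$-subgroup and $D_{i+1}$ is not.} Since $\widetilde{D_{i+1}}\leq N+D_{i+1}$, the $\A$-subgroup $A=N\cap\widetilde{D_{i+1}}$ is nonzero. Put $V=H+D_i$. By Lemma~\ref{dualexposed},
\begin{equation}\label{outside}
y+A\subseteq[y]\qquad\text{for all }y\in G\setminus V.
\end{equation}
In particular, $X$ is a union of $A$-cosets. By Lemmas~\ref{exposed}(1) and~\ref{basic}(2), $X$ meets every $P$-coset at most once. So $X\cap(x+N+P)$ has at most $|N|$ elements, and its image in $U/N$ has at most $|N:A|\leq2<p$ elements. Thus $x+N$ is exposed for $\A_{U/N}$. By Proposition~\ref{dense}, $\A_{U/N}$ is cyclotomic with respect to a group of order coprime to $p$. The same is then true for all sections of $U/N$, so they are rigid by Lemma~\ref{rigid}(3).

If $N=H$, then $V$ is an $\A$-subgroup, and $\A$ is the nontrivial $V/A$-wreath product by~\eqref{outside}. The section $V/A$ is the direct sum of $H/A$ and $(A+D_i)/A\cong(N+D_i)/N$. So it is rigid, and we are done.

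If $N\neq H$, then $A=N$ has order~$2$ and $U\neq G$. The section $U/(A+P)$ is rigid, and $V\cap U=A\oplus D_i$. By~\eqref{outside}, Corollary~\ref{criterion}(2) applies with $L=P$ and $W=D_i$.

\subsection{The case $|D|=pq$}

Write $D=P\oplus Q$, where $|P|=p$ and $|Q|=q$. For $r\in\{p,q\}$, let $N_r$ and $M_r$ be the groups~\eqref{NM} defined for the prime $r$. By Lemma~\ref{composite}, we may assume that the Sylow $r$-subgroup is an $\A$-subgroup whenever $M_r=0$.

Say that $r$ \emph{splits} if $M_r=0$ and $|G:N_r|=r$. If both primes split, then $P$, $Q$, and $H=N_p\cap N_q$ are $\A$-subgroups, and Proposition~\ref{dense} applies. So assume that $p$ does not split. By Corollary~\ref{wreath}, $\A$ is the nontrivial $S$-wreath product, where
$$S=U/L=\begin{cases}N_p/M_p&\text{if }M_p\neq0,\\ (N_p+P)/P&\text{if }M_p=0.\end{cases}$$
In both cases, $|S|=|N_p:M_p|$ is a proper divisor of $|H|q$. By Lemma~\ref{rigid}(1), we may assume that
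$$|H|=4\qquad\text{and}\qquad|S|=2q.$$
In particular, $Q\leq U$ and $L\leq H+P$.

\medskip

\noindent{\bf Case 1: $V=H+P$ is an $\A$-subgroup.} Then $N_q=V$, and $(V\cap U)/L$ is an $\A_S$-subgroup of order~$2$. Also, $M_q+Q=\widetilde Q\leq U$. If $M_q\leq L$, then $(\widetilde Q+L)/L$ is an $\A_S$-subgroup of order $q$, and $S$ is rigid by Lemma~\ref{rigid}.

Let $M_q\nleq L$. By Corollary~\ref{wreath}(1), $\A$ is the nontrivial $V/M_q$-wreath product. If $|M_q|>2$, then $V/M_q$ is rigid by Lemma~\ref{rigid}(1). If $|M_q|=2$, then $V\cap U=M_q\oplus L$ has prime index $q$ in $U$, and Corollary~\ref{criterion}(2) applies with $A=M_q$ and $W=L$.

\medskip

\noindent{\bf Case 2: $H+P$ is not an $\A$-subgroup.} Then $q$ does not split, so everything above applies with $p$ and $q$ interchanged. We may therefore assume that $|N_q:M_q|=2p$ and that $H+Q$ is not an $\A$-subgroup either. Now $|N_p|\leq2q$ and $|N_q|\leq2p$, which forces $M_p=M_q=0$. So $P$ and $Q$ are $\A$-subgroups, and
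$$N_p=\langle a\rangle+Q,\qquad N_q=\langle b\rangle+P$$
for some $a,b\in H^\#$. If $a=b$, then $\langle a\rangle=N_p\cap N_q$ is an $\A$-subgroup, and $S\cong\langle a\rangle\oplus Q$ is rigid.

Let $a\neq b$. By Corollary~\ref{wreath}(2), $\A$ is both the $(\langle a\rangle+D)/P$- and the $(\langle b\rangle+D)/Q$-wreath product. All four $D$-cosets are $\A$-sets. The images of $a$ in $G/Q$ and of $b$ in $G/P$ form singleton basic sets. By Proposition~\ref{dense}, $\A_D=\cyc(K,D)$ for some $K\leq\aut(D)$. Hence the basic sets of $\A$ are
$$Kd,\qquad a+Kd+Q,\qquad b+Kd+P,\qquad a+b+D\qquad(d\in D).$$
The group $K$ preserves each of them and is trivial on sections of order~$4$, so $K\leq\Gamma(\A)$. Together with the maps given by Lemma~\ref{shift} for the two wreath decompositions, $K$ generates a group which is transitive on each of these sets. So $\A$ is tame. This completes the proof of Theorem~\ref{tame}.\qed

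\begin{rem}
We have neither used nor reproved the finer description in~\cite[Theorem~7.1]{Ry1}. The following $S$-ring, which belongs to the last subcase of Subsection~6.1, appears to be missing from it. Let $|D|=p^3$, $D=\langle d\rangle$, $H=\{0,a,b,c\}$, and $A=\langle a\rangle$. Let $\kappa\in\aut(G)$ interchange $b$ and $c$ and invert $D$. The elements of $\mathbb{Z}G$ which are fixed by $\kappa$, constant on $A$-cosets outside $H+D_2$, and constant on $P$-cosets outside $A+D$ form an $S$-ring $\A$ with
$$[d]=\{d,-d\}+A,\qquad[b+pd]=\{b+pd,\ c-pd\}+P.$$
Its only minimal $\A$-subgroups are $A$ and $P$. It is neither cyclotomic nor a nontrivial tensor product, and it is a nontrivial $U/L$-wreath product only for $U/L=(A+D)/P$ and $U/L=(H+D_2)/A$. Both sections have order $2p^2$. In neither case does an $\A$-subgroup give a complement to $L$ in $U$ or to $U/L$ in $G/L$, and the $S$-rings over the cyclic groups $A+D$ and $G/A$ are not cyclotomic. By Theorem~\ref{tame}, such examples do not affect Theorems~\ref{main1} and~\ref{main2}.
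\end{rem}

\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai, T.~Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, Menlo Park, 1984.

\bibitem{EKP1} S.~Evdokimov, I.~Kov\'acs, I.~Ponomarenko, \emph{Characterization of cyclic Schur groups}, St. Petersburg Math. J. \textbf{25} (2014), 755--773; arXiv:1111.5216.

\bibitem{EKP2} S.~Evdokimov, I.~Kov\'acs, I.~Ponomarenko, \emph{On schurity of finite abelian groups}, Comm. Algebra \textbf{44} (2016), 101--117; arXiv:1309.0989.

\bibitem{EP1} S.~Evdokimov, I.~Ponomarenko, \emph{Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups}, St. Petersburg Math. J. \textbf{24} (2013), 431--460; arXiv:1012.5393.

\bibitem{EP2} S.~Evdokimov, I.~Ponomarenko, \emph{Schur rings over a product of Galois rings}, Beitr. Algebra Geom. \textbf{55} (2014), 105--138; arXiv:0912.1559.

\bibitem{LM1} K.~H.~Leung, S.~H.~Man, \emph{On Schur rings over cyclic groups, II}, J. Algebra \textbf{183} (1996), 273--285.

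\bibitem{LM2} K.~H.~Leung, S.~H.~Man, \emph{On Schur rings over cyclic groups}, Israel J. Math. \textbf{106} (1998), 251--267.

\bibitem{Po} R.~P\"oschel, \emph{Untersuchungen von S-Ringen, insbesondere im Gruppenring von $p$-Gruppen}, Math. Nachr. \textbf{60} (1974), 1--27.

\bibitem{Ry1} G.~Ryabov, \emph{Classification of abelian Schur groups I}, arXiv:2602.14215 (2026).

\bibitem{Ry2} G.~Ryabov, \emph{Classification of abelian Schur groups II}, arXiv:2605.18356 (2026).

\bibitem{Schur} I.~Schur, \emph{Zur Theorie der einfach transitiven Permutationsgruppen}, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1933), 598--623.

\bibitem{Wi} H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York--London, 1964.

\end{thebibliography}

\end{document}
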